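\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Uni}{\mathrm{Uni}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}

\title[Volume preserving diffeomorphisms of $\RR^n$]{Bounded cohomology of the volume preserving\\ diffeomorphisms of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A group is boundedly acyclic if its real bounded cohomology vanishes in every positive degree. Fournier-Facio, Monod and Nariman proved that the diffeomorphism group of $\RR^n$ has this property, and left the volume preserving case open.

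We show that the group of smooth volume preserving diffeomorphisms of $\RR^n$ is boundedly acyclic \textbf{if and only if} $n\neq 2$. For $n\geq 3$ the proof moves volume along thin tubes. For $n=2$ we use area to construct a hyperbolic graph, and deduce that the second bounded cohomology is infinite dimensional, in every regularity. As an application, flat volume preserving $\RR^n$-bundles satisfy no Milnor--Wood inequality for even $n\geq 4$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The bounded cohomology $H^*_b(\Gamma)$ of a discrete group $\Gamma$ is the cohomology of its bounded real cochains \cite{Gro}. When $\Gamma$ acts on a manifold, it records which characteristic classes of flat bundles obey uniform estimates. The model example is the bound on the Euler number of a flat vector bundle, due to Milnor \cite{Mil} and Sullivan \cite{Sul}. We say that $\Gamma$ is \emph{boundedly acyclic} if $H_b^q(\Gamma)=0$ for all $q\geq 1$.

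This paper is about the group $G_n=\Diff(\RR^n,\vol)$ of all $C^\infty$ diffeomorphisms of $\RR^n$ preserving $dx_1\wedge\dots\wedge dx_n$. We first describe what is known for its close relatives, and then state our results.

\subsection*{Boundedly acyclic transformation groups}

Matsumoto--Morita \cite{MM} proved that the compactly supported homeomorphisms of $\RR^n$ form a boundedly acyclic group. Their argument uses the fact that a compact set can be moved off itself many times. Monod \cite{Mon} isolated an algebraic form of this mechanism, which was later adapted to the presence of a volume form.

\begin{thm}[Campagnolo--Fournier-Facio--Lodha--Moraschini {\cite[Corollary 1.12]{CFLM}}]\label{thm:CFLM}
The subgroup of compactly supported elements of $G_n$ is boundedly acyclic.
\end{thm}

Without compact supports there is nothing to displace. Building on Monod--Nariman \cite{MN}, this difficulty was overcome when no volume form is present.

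\begin{thm}[Fournier-Facio--Monod--Nariman \cite{FMN}]\label{thm:FMN}
The groups of orientation preserving homeomorphisms and diffeomorphisms of $\RR^n$ are boundedly acyclic.
\end{thm}

In Section 6.2 of \cite{FMN}, the authors point out that their method breaks down for volume preserving maps. This leaves the following problem.

\begin{problem}\label{prob:main}
Is $G_n$ boundedly acyclic?
\end{problem}

One obstacle is easy to see. A volume preserving map cannot push a sphere strictly outwards, so a sequence of concentric shells going to infinity cannot be displaced. In \textbf{finite} volume many bounded classes are known \cite{EP,GG,BM,Bra}. However, their norms grow with the total volume, so those constructions do not apply to $G_n$.

\subsection*{Our results}

The group $G_1$ consists of translations, so it is amenable and hence boundedly acyclic. In Sections \ref{sec:spheres} and \ref{sec:lines} we prove:

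\begin{thm}\label{thm:high}
For every $n\geq 3$, the group $G_n$ is boundedly acyclic.
\end{thm}

In Section \ref{sec:plane} we show that the plane behaves in the opposite way, in contrast to both Theorem \ref{thm:CFLM} and Theorem \ref{thm:FMN}.

\begin{thm}\label{thm:plane}
Let $G$ be a group of area and orientation preserving homeomorphisms of $\RR^2$ which contains $G_2$. Then $H^2_b(G)$ is infinite dimensional.
\end{thm}

Together, these resolve Problem \ref{prob:main} in all dimensions.\footnote{For $n\geq3$ we treat only the smooth case. See Problem \ref{prob:reg} for lower regularity.} Theorem \ref{thm:high} says that no nonzero real characteristic class of flat $G_n$-bundles is bounded. In particular:

\begin{cor}
Let $n\geq 4$ be even, and let $e\in H^n(G_n;\RR)$ be the Euler class. There is no constant $C$ such that $|\langle e,z\rangle|\leq C\|z\|_1$ for all real $n$-cycles $z$ of $G_n$.
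\end{cor}

Indeed, such a constant would provide a bounded representative of $e$ by Hahn--Banach, and so $e$ would vanish. But $e$ is nonzero already on $SL_2(\RR)^{n/2}$, as one sees on a product of Milnor's flat bundles over surfaces \cite{Mil}.

\subsection*{Methods and earlier ideas}

The reduction in Section \ref{sec:spheres} follows the strategy of \cite{FMN}: pass to germs at infinity, and let them act on a poset of sequences. It leaves us with a group supported on infinitely many shells. The new step is in Section \ref{sec:lines}. We show that adjoining the missing radial translations does not change the bounded cohomology of this group, because on the stabilizer of a system of arcs a translation can be undone by sending the volume back along the arcs. Complexes of arcs were used in bounded cohomology by Zhou \cite{Zho}, and cutting volume preserving maps along rays goes back to McDuff \cite{McD}. We never need to compute the cohomology of these stabilizers, so the arcs may be knotted. This is what allows $n=3$.

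In the plane, arcs cannot be made disjoint, and we turn this failure into cohomology classes. As in Bowden--Hensel--Webb \cite{BHW}, we act on a graph of actual curves and apply Bestvina--Fujiwara \cite{BF}. Hyperbolicity is proved with the unicorn arcs of Hensel--Przytycki--Webb \cite{HPW}. As we recall it, an area condition on curves was used to build a hyperbolic graph for the sphere by Jia--Webb \cite{JW}. We do not use their results.

\section{\textbf{Preliminaries}}\label{sec:prelim}

We write $C^q_b(\Gamma)=\ell^\infty(\Gamma^{q+1})^\Gamma$, and use its isometric identification with the inhomogeneous cochains $\ell^\infty(\Gamma^q)$ when convenient. Limits over a directed set are taken along an ultrafilter containing its tails. We use repeatedly the following consequence: if a bounded cocycle has a primitive of norm at most $C$ on every member of a directed exhausting family, then it has a global primitive of norm at most $C$.

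\begin{fact}\label{fact:prism}
For $\Lambda\leq\Gamma$, the restriction $\ell^\infty(\Gamma^{\bullet+1})^\Lambda\to C_b^\bullet(\Lambda)$ is a homotopy equivalence. The norms of the inverse and of the homotopies are bounded in terms of the degree only.
\end{fact}

To see this, choose a $\Lambda$-equivariant retraction $\Gamma\to\Lambda$ and apply the prism formula.

\begin{thm}[Monod \cite{Mon}]\label{thm:Monod}
For every group $K$, the wreath product $K\wr\ZZ=(\bigoplus_\ZZ K)\rtimes\ZZ$ is boundedly acyclic.
\end{thm}

\begin{claim}\label{claim:wreath}
Let $\Lambda\leq\Lambda'$. Assume that for every finitely generated $K\leq\Lambda$ there is $t\in\Lambda'$ such that $K$ commutes with $t^pKt^{-p}$ for all $p\neq0$. Then the restriction $H^q_b(\Lambda')\to H^q_b(\Lambda)$ is zero for $q\geq1$.
\end{claim}

\begin{proof}
Let $K$ range over the finitely generated subgroups of $\Lambda$. By Theorem \ref{thm:Monod} and the open mapping theorem, every bounded $q$-cocycle $c$ on $(\bigoplus K)\wr\ZZ$ has a primitive of norm at most $C\|c\|$, for some constant $C$. Each $K\wr\ZZ$ is a retract of this group, so the same $C$ works for all of them. The inclusion $K\to\Lambda'$ factors through $K\wr\ZZ$. Hence a bounded cocycle on $\Lambda'$ has uniformly bounded primitives on all the subgroups $K$, and we pass to the limit.
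\end{proof}

A semi-simplicial set $X$ is \emph{boundedly acyclic} if $0\to\RR\to\ell^\infty(X_0)\to\ell^\infty(X_1)\to\cdots$ is exact. We use two standard criteria (cf.\ \cite{MN,FMN}).

\begin{lem}\label{lem:acyclic}
In each of the following cases, $X$ is boundedly acyclic.
\begin{enumerate}
\item The simplices of $X$ are the tuples of pairwise related vertices, for some symmetric relation, and for every finite set of vertices there is a vertex related to all of them.
\item The simplices of $X$ are the chains $x_0\leq\dots\leq x_p$ of a poset $P$. For every finite $Q\subseteq P$ there are an order preserving map $\varphi\colon Q\to P$ and $y\in P$ with $\varphi(x)\leq x$ and $\varphi(x)\leq y$ for all $x\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
The subcomplex spanned by finitely many vertices contracts in $X$, by a cone in (1) and by two prisms in (2). On this subcomplex, a cocycle $c$ therefore has a primitive of norm at most $\|c\|$ times a function of the degree. Now pass to the limit.
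\end{proof}

Call a family of homomorphisms $\Lambda_i\to\Lambda_i'$ a \emph{uniform equivalence} if the induced map from the $\ell^\infty$-product of the complexes $C_b^\bullet(\Lambda_i')$ to that of the $C_b^\bullet(\Lambda_i)$ is an isomorphism on cohomology. By the open mapping theorem, this holds when all $\Lambda_i'$ are trivial and all $\Lambda_i$ are isomorphic to a single boundedly acyclic group.

\begin{prop}\label{prop:compare}
Let $\rho\colon\Gamma\to\Gamma'$ be a homomorphism, and let $\Gamma,\Gamma'$ act on boundedly acyclic semi-simplicial sets $X,X'$. Let $f\colon X\to X'$ be a $\rho$-equivariant map. Assume that for every $p$:
\begin{enumerate}
\item $f$ induces a bijection $X_p/\Gamma\to X'_p/\Gamma'$;
\item the maps of stabilizers $\Gamma_\sigma\to\Gamma'_{f(\sigma)}$, where $\sigma$ runs over representatives of $X_p/\Gamma$, form a uniform equivalence.
\end{enumerate}
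Then $\rho^*\colon H^*_b(\Gamma')\to H^*_b(\Gamma)$ is an isomorphism.
\end{prop}

This is a relative form of the double complex argument of \cite{MN}. We include the proof in Appendix \ref{app}. The next lemma is our main source of uniform equivalences.

\begin{lem}\label{lem:retract}
A family of inclusions $\Lambda\leq\Lambda'$ is a uniform equivalence if each of them satisfies the following.
\begin{enumerate}
\item For every finite $F\subseteq\Lambda'$ there is a map $r_F\colon F\to\Lambda$ which is the identity on $F\cap\Lambda$, and satisfies $r_F(gh)=r_F(g)r_F(h)$ whenever $g,h,gh\in F$.
\item There is a $\Lambda'$-invariant mean on $\Lambda'/\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
On inhomogeneous cochains, the formula $(Rc)(g_1,\dots,g_q)=\lim_F c(r_Fg_1,\dots,r_Fg_q)$ defines a cochain map $C_b^\bullet(\Lambda)\to C_b^\bullet(\Lambda')$ of norm at most $1$. It is a right inverse to restriction, which gives surjectivity.

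For injectivity, factor the restriction as
\[
\ell^\infty(\Lambda'^{\,\bullet+1})^{\Lambda'}\longrightarrow\ell^\infty(\Lambda'^{\,\bullet+1})^{\Lambda}\longrightarrow C_b^\bullet(\Lambda).
\]
Averaging with the mean gives a cochain map of norm at most $1$ which is a left inverse to the first arrow. The second arrow is covered by Fact \ref{fact:prism}. All bounds depend only on the degree, so both arguments pass to $\ell^\infty$-products.
\end{proof}

\section{\textbf{Cutting along spheres}}\label{sec:spheres}

In this section $n\geq2$ and $G=G_n$. Let $S$ be the $(n-1)$-sphere with its round measure of total mass $1$. Let $Z=S\times\RR$, with the product volume and second coordinate $v$, and let $\tau_a$ be the translation $v\mapsto v+a$. We identify $\RR^n\setminus\{0\}$ with $\{v>0\}\subset Z$ by letting $v(x)$ be the volume of the ball of radius $|x|$. This identification preserves volume.

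For $b>0$, let $M(b)$ be the set of volume preserving diffeomorphisms $g$ of $Z$ which agree on $\{|v|\geq b\}$ with a translation $\tau_{a(g)}$, where $|a(g)|\leq b$. Products of two elements of $M(b)$, and inverses, lie in $M(2b)$. So $M=\bigcup_bM(b)$ is a group, and $a\colon M\to\RR$ is a homomorphism. Let $N\leq M$ be the subgroup of elements whose support is a compact subset of $\{v>0\}$.

\begin{defn}
Let $\bM$ be the group of sequences $(g_j)_{j\geq1}$ such that $g_j\in M(b_j)$ for some $b_j\to0$. Two sequences are identified if they agree for all large $j$. Let $\bN\leq\bM$ be the subgroup of sequences with $g_j\in N$ for all large $j$.
\end{defn}

\begin{prop}\label{prop:reduction}
If $\bN$ is boundedly acyclic, then so is $G$.
\end{prop}

To prove it, we need some notation and a gluing claim. Let $G_c\trianglelefteq G$ be the subgroup of compactly supported elements. Call an infinite set $A=\{v_1<v_2<\cdots\}$ of positive numbers \emph{sparse} if $v_{j+1}/v_j\to\infty$. Write $g\sim_Ag'$ if there are $\eps_j\to0$ and $\eta_j>0$ such that
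\[
g=g'\quad\text{on}\quad\{\eps_jv_j\leq v\leq v_j+\eta_j\}\quad\text{for all large }j.
\]
This is an equivalence relation on $G$, and it implies $g\sim_{A'}g'$ for every infinite $A'\subseteq A$.

\begin{claim}\label{claim:glue}
Let $g_1,\dots,g_k\in G$ and let $A_1,\dots,A_k$ be sparse. Then there are $g\in G$ and infinite sets $A_i'\subseteq A_i$ such that $\bigcup A_i'$ is sparse and $g\sim_{A_i'}g_i$ for all $i$.
\end{claim}

\begin{proof}
First, every $h\in G$ agrees on any given ball with an element of $G_c$. Indeed, the maps $x\mapsto t^{-1}(h(tx)-h(0))+th(0)$ join $h$ smoothly to $Dh(0)\in SL_n(\RR)$. So $h$ is the time one map of a time dependent divergence free vector field $X_t$. Write $\iota_{X_t}\vol=d\alpha_t$, and multiply $\alpha_t$ by a cutoff function equal to $1$ near the track of the ball. It follows that given $h,h'\in G$ and a ball, some element of $G$ equals $h$ on the ball and $h'$ outside a compact set.

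Let $i(m)$ run cyclically through $1,\dots,k$. Put $h_1=g_{i(1)}$ and choose $u_1\in A_{i(1)}$. Given $h_m$ and $u_m$, choose $h_{m+1}\in G$ and $w_m>u_m+1$ such that
\[
h_{m+1}=h_m\ \text{ on }\{v\leq u_m+1\},\qquad h_{m+1}=g_{i(m+1)}\ \text{ on }\{v\geq w_m\}.
\]
Then choose $u_{m+1}\in A_{i(m+1)}$ larger than $mw_m$.

The $h_m$ stabilize to a volume preserving embedding $g$, which equals $g_{i(m+1)}$ on the shell $\{u_{m+1}/m\leq v\leq u_{m+1}+1\}$. The ball $\{v\leq u_{m+1}\}$ has the same image under $g$ as under $g_{i(m+1)}$, so $g$ is onto. Take $A_i'=\{u_m\mid i(m)=i\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $\bar G=G/G_c$. Apply Proposition \ref{prop:compare} to $G\to\bar G$, with $X_p=X'_p=\bar G^{p+1}$. The stabilizers are $G_c$ and the trivial group, so Theorem \ref{thm:CFLM} gives $H_b^*(G)\cong H_b^*(\bar G)$.

Let $P$ be the set of pairs $(A,[g])$, where $A$ is sparse and $[g]$ is a $\sim_A$-class. Put $(A',[g'])\leq(A,[g])$ if $A'\subseteq A$ and $g'\sim_{A'}g$. The group $G$ acts on $P$ by left multiplication, and $G_c$ acts trivially. Let $\mathcal A$ be the poset of sparse sets. A chain in $P$ is determined by its top element and its image in $\mathcal A$. Hence the $\bar G$-orbits of chains in $P$ correspond bijectively to the chains in $\mathcal A$.

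Both posets satisfy Lemma \ref{lem:acyclic}(2). Given a finite $Q\subseteq P$, write its elements as $x=(A_x,[g_x])$, and let $g$ and $A'_x$ be given by Claim \ref{claim:glue}. Then
\[
\varphi(x)=\Big(\bigcup_{x'\in Q,\ x'\leq x}A'_{x'},\,[g]\Big),\qquad y=\Big(\bigcup_{x\in Q}A'_x,\,[g]\Big)
\]
are as required. For $\mathcal A$, ignore the second coordinate.

The stabilizer of a chain is that of its top element, so it is conjugate to $\{g\mid g\sim_A\mathrm{id}\}/G_c$ for some $A$. Such a $g$ preserves the shell $\{v_j\leq v\leq v_{j+1}\}$ for all large $j$. Rescale $v$ affinely so that this shell becomes $S\times[0,1]$, and extend by the identity. We obtain $g_j\in N\cap M(b_j)$ with $b_j\to0$. Conversely, since $v_j/v_{j+1}\to0$, every element of $\bN$ arises in this way, from a $g$ which is unique modulo $G_c$. Thus all stabilizers are isomorphic to $\bN$.

Now apply Proposition \ref{prop:compare} to $\bar G\to1$ and $P\to\mathcal A$.
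\end{proof}

\section{\textbf{Moving volume along lines}}\label{sec:lines}

From now until the end of this section, $n\geq3$. Subgroups of $\bN$ can be displaced in $\bM$. Our goal is to show that $\bN$ and $\bM$ nevertheless have the same bounded cohomology.

\subsection{Lines and pumps}

Let $D\subset\RR^{n-1}$ be an open ball centered at $0$. Consider volume preserving embeddings $e\colon D\times\RR\to Z$ which are standard at both ends. By this we mean that for some $s_0$, the identity $e(y,s+t)=\tau_te(y,s)$ holds when $s\geq s_0$, $t\geq0$, and also when $s\leq-s_0$, $t\leq0$.

\begin{defn}
A \emph{line} is such an embedding, up to shrinking $D$ and translating $s$. Its \emph{core} is $e(\{0\}\times\RR)$, and its \emph{tubes} are the sets $e(D\times\RR)$ for small $D$. The tubes carry the divergence free \emph{line field} $e_*\partial_s$.

A line is \emph{vertical} on $\Omega\subseteq Z$ if its line field equals $\partial_v$ on the intersection of $\Omega$ with some tube. It has \emph{size at most $b$} if it is vertical on $\{|v|\geq b\}$. It is \emph{positive} if it is vertical on $\{v\leq\eta\}$ for some $\eta>0$. A \emph{system} is a finite tuple of lines with disjoint cores.
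\end{defn}

The group $M$ acts on lines, and $N$ preserves positivity. An element of $M(b)$ sends lines of size at most $b$ to lines of size at most $2b$. By looking at the ends, we see that $g\in M$ fixes a line if and only if
\begin{equation}\label{eq:slide}
g(e(y,s))=e(y,s+a(g))\quad\text{for all small $y$ and all $s$.}
\end{equation}

\begin{lem}\label{lem:pump}
Let $\sigma$ be a system which is vertical outside a compact subset of $\{u<v<u'\}$. Let $K\subset\{u<v<u'\}$ be a compact set which misses the cores. Then there is a divergence free vector field $Y$ on $Z$ which
\begin{enumerate}
\item equals $\partial_v$ on $\{v\leq u\}\cup\{v\geq u'\}$;
\item equals the line field on some tube of each line of $\sigma$;
\item vanishes on $K$.
\end{enumerate}
\end{lem}

We call $Y$ a \emph{pump} for $(u,u')$. Its flow lies in $M$ and fixes $\sigma$.

\begin{proof}
Choose a small $\eps>0$ and disjoint tubes $e_i(D\times\RR)$ such that the open set
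\[
O=\{v<u+\eps\}\cup\{v>u'-\eps\}\cup\bigcup_ie_i(D\times\RR)
\]
misses $K$, and such that $\partial_v$ and the line fields glue to a vector field $V$ on $O$. Let $D'$ be a closed ball in $D$ centered at $0$, and put
\[
C=\{v\leq u\}\cup\{v\geq u'\}\cup\bigcup_ie_i(D'\times\RR).
\]
The set $O\setminus C$ is connected. Indeed, its parts in the collars $\{u<v<u+\eps\}$ and $\{u'-\eps<v<u'\}$ are products of an interval with the complement of disjoint closed balls in $S$, and $\dim S\geq2$. The rest of $O\setminus C$ lies on trajectories of $V$ which join the two collars.

Let $\chi$ be a smooth function on $Z$, supported in $O$ and equal to $1$ near $C$. The divergence of $\chi V$ has compact support in $O\setminus C$. Its integral is zero, since $\chi V=\partial_v$ at both ends of $Z$. A compactly supported top degree form with zero integral on a connected oriented manifold has a compactly supported primitive. So some field $V'$ with compact support in $O\setminus C$ has the same divergence as $\chi V$. Take $Y=\chi V-V'$.
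\end{proof}

\begin{claim}\label{claim:orbits}
Let $\sigma,\sigma'$ be positive systems of size at most $b$. If $g\sigma=\sigma'$ for some $g\in M(b)$, then $g'\sigma=\sigma'$ for some $g'\in N\cap M(6b)$.
\end{claim}

\begin{proof}
Let $0<\eta<b$ be small, and let $\varphi^t,\psi^t$ be the flows of pumps for $(\eta,2b)$, associated with $\sigma$ and $\sigma'$ respectively. Put $g'=\psi^{3b-a(g)}\,g\,\varphi^{-3b}$. Then $g'\sigma=\sigma'$. On points with $v\leq\eta$ or $v\geq6b$, the three factors act successively as translations, with total shift zero.
\end{proof}

\begin{claim}\label{claim:stab}
Let $\sigma$ be a positive system of size at most $b$, and let $F\subseteq M(b)$ be a finite set of elements fixing $\sigma$. Then there are a map $r\colon F\to N\cap M(11b)$ and an element $\pi\in M(8b)$ such that:
\begin{enumerate}
\item $\pi$ and all the $r(g)$ fix $\sigma$;
\item $r(gh)=r(g)r(h)$ whenever $g,h,gh\in F$;
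\item $r(g)=\pi g\pi^{-1}$ if $a(g)=0$, and $r(g)=g$ if $g\in N$.
\end{enumerate}
\end{claim}

\begin{proof}
We first make the supports compact. Let $Y$ be a pump for $(-2b,2b)$, with flow $\varphi^t$. Let $T$ be a union of tubes, one for each line, on which $Y$ is the line field and \eqref{eq:slide} holds for all $g\in F$. Put
\[
K=\{|v|\leq3b\}\setminus T,\qquad K'=\{|v|\leq4b\}\setminus T.
\]
For $g\in F$, the map $k_g=g\varphi^{-a(g)}$ is the identity outside $K$. Also, $\varphi^t(K)\subseteq K'$ for $|t|\leq b$.

Let $Y'$ be a pump for $(-5b,5b)$ which vanishes on $K'$, and let $\psi^t$ be the flow of $Y-Y'$. This flow is supported in $\{|v|\leq5b\}$, and it is the identity on smaller tubes. Since $Y-Y'=Y$ on $K'$, we have $\psi^t=\varphi^t$ on $K$ for $|t|\leq b$. Hence
\begin{equation}\label{eq:conj}
\psi^tk_h\psi^{-t}=\varphi^tk_h\varphi^{-t}\qquad\text{for }h\in F,\ |t|\leq b.
\end{equation}
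Define $r_0(g)=k_g\psi^{a(g)}$. It fixes $\sigma$, is supported in $\{|v|\leq5b\}$, and equals $g$ when $a(g)=0$. If $g,h,gh\in F$, then $k_{gh}=k_g\varphi^{a(g)}k_h\varphi^{-a(g)}$. By \eqref{eq:conj}, it follows that $r_0(gh)=r_0(g)r_0(h)$.

Next we push the supports into $\{v>0\}$. The union $K''$ of the supports of the elements of $F\cap N$ is a compact subset of $\{0<v\leq b\}$, and it misses the cores by \eqref{eq:slide}. For a small $0<\eta<b$, take a pump for $(\eta,2b)$ which vanishes on $K''$, and let $\pi$ be its time $6b$ map. Then $\pi\in M(8b)$ fixes $\sigma$ and commutes with $F\cap N$. Moreover, $\pi^{-1}=\tau_{-6b}$ on $\{v\leq\eta\}\cup\{v\geq11b\}$. So $r(g)=\pi r_0(g)\pi^{-1}$ is the identity on this set, and $r$ has all the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:high}}

By Proposition \ref{prop:reduction}, it suffices to show that $\bN$ is boundedly acyclic.

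Let $X'$ be the following semi-simplicial set. Its vertices are sequences of lines whose sizes tend to $0$, identified if they agree for all large $j$. A tuple of vertices is a simplex if its $j$-th terms form a system for all large $j$. Let $X\subseteq X'$ be spanned by the sequences of positive lines. Then $\bM$ acts on $X'$, and $\bN$ acts on $X$. We verify the assumptions of Proposition \ref{prop:compare} for $(\bN,X)\to(\bM,X')$.

\emph{Acyclicity.} Since $\dim S\geq2$, finitely many cores project to a null set in $S$. So some $\{x\}\times\RR$ misses all of them. This is the core of a line which is vertical everywhere, hence positive and of arbitrarily small size. Doing this for each $j$, we see that Lemma \ref{lem:acyclic}(1) applies to both $X$ and $X'$.

\emph{Orbits.} A simplex of $X'$ whose $j$-th term has size at most $b_j\to0$ is sent into $X$ by $(\tau_{2b_j})\in\bM$. So the map on orbits is onto. It is injective by Claim \ref{claim:orbits}, applied for each large $j$.

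\emph{Stabilizers.} Let $\sigma$ be a simplex of $X$. We check the conditions of Lemma \ref{lem:retract} for $\bN_\sigma\leq\bM_\sigma$. Let $F\subseteq\bM_\sigma$ be finite, and choose representing sequences. For all large $j$, their $j$-th terms fix $\sigma_j$, satisfy those relations $gh=k$ which hold in $F$, and lie in $N$ for the elements of $F\cap\bN$. Applying Claim \ref{claim:stab} for each such $j$ gives condition (1).

For condition (2), let $\bM^0_\sigma$ be the subgroup of $\bM_\sigma$ defined by $a(g_j)=0$ for all large $j$. It is normal, with abelian quotient. By Claim \ref{claim:stab}(3), every finite subset of $\bM_\sigma^0$ is conjugate in $\bM_\sigma$ to a subset of $\bN_\sigma$, and thus fixes a point of $\bM_\sigma/\bN_\sigma$. A limit of the corresponding point masses is an $\bM_\sigma^0$-invariant mean. The abelian group $\bM_\sigma/\bM^0_\sigma$ acts on the compact convex set of all such means, and so it fixes one.

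We conclude that the restriction $H^q_b(\bM)\to H^q_b(\bN)$ is an isomorphism. On the other hand, a finitely generated $K\leq\bN$ is represented by sequences supported in $\{0<v\leq b_j\}$, for some $b_j\to0$. For $t=(\tau_{2b_j})$, the group $K$ commutes with $t^pKt^{-p}$ for all $p\neq0$. By Claim \ref{claim:wreath}, the same restriction is zero for $q\geq1$. Hence $H^q_b(\bN)=0$. \qed

\section{\textbf{The plane}}\label{sec:plane}

Let $\Gamma$ be the group of area and orientation preserving homeomorphisms of $\RR^2$ which fix $0$. We first construct quasimorphisms on $\Gamma$. We then remove the fixed point by passing to larger and larger scales.

\subsection{Rays and balanced circles}

We work in $S^2=\RR^2\cup\{\infty\}$, and impose no regularity on curves. A \emph{ray} is an arc from $0$ to $\infty$. We write $a[x,y]$ for the subarc of a ray $a$ between $x$ and $y$. A \emph{circle} is a Jordan curve separating $0$ from $\infty$. It is \emph{balanced} if the open disc it bounds in $\RR^2$ has area at most $1$, and the closed disc has area at least $1$.

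\begin{defn}
Let $\mathcal Y$ be the bipartite graph on rays and balanced circles, in which a ray and a circle are adjacent if they meet in exactly one point. Two rays are \emph{close} if they have a common neighbor in $\mathcal Y$.
\end{defn}

The group $\Gamma$ acts on $\mathcal Y$.

\begin{prop}\label{prop:hyp}
The graph $\mathcal Y$ is connected and Gromov hyperbolic.
\end{prop}

We begin with some ways of finding balanced circles. Suppose a family of circles is the image of the concentric round circles under an embedding of the punctured plane. If the enclosed areas take values both below and above $1$, then one member is balanced, by continuity of the measure along monotone families.

\begin{claim}\label{claim:bigon}
Let $u$ be a ray, and let $c$ be an arc which meets $u$ exactly in its two endpoints $x,y$. Let $u'$ be obtained from $u$ by replacing $u[x,y]$ with $c$. Then $u$ and $u'$ are close.
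\end{claim}

\begin{proof}
By the Schoenflies theorem, there is a homeomorphism of $S^2$ fixing $0$ and $\infty$, which takes $u$ to the positive real axis and $c$ to an arc along which $|z|$ is strictly monotone.\footnote{The argument of $z$ changes along the image of $c$ by $\pm2\pi$ if $c\cup u[x,y]$ separates $0$ from $\infty$, and by $0$ otherwise.} The preimage of every round circle meets both $u$ and $u'$ exactly once, and one of these preimages is balanced.
\end{proof}

Let $E\subset S^2$ be a compact connected set which contains exactly one of $0,\infty$. Let $U(E)$ be the component of $S^2\setminus E$ which contains the other one. If $0\in E$, call $E$ \emph{small} when $\area(S^2\setminus U(E))<1$. If $\infty\in E$, call it \emph{small} when $\area(U(E))>1$.

\begin{claim}\label{claim:sweep}
Let $E$ be small. Let $c$ be an arc which meets $E$ only in its first endpoint, and ends at whichever of $0,\infty$ lies in $U(E)$. Then $U(E)$ contains a balanced circle which meets $c$ exactly once.
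\end{claim}

\begin{proof}
The set $U(E)$ is an open disc, and $c\cap U(E)$ is a properly embedded half-line in it. By the Schoenflies theorem, the pair is homeomorphic to $(\RR^2,[0,\infty)\times\{0\})$. Pull back the round circles. Since $E$ is small, the areas they enclose take values on both sides of $1$.
\end{proof}

\begin{claim}\label{claim:dich}
Let $E\ni0$ and $E'\ni\infty$ be sets as above with at most one common point. Assume that $E\setminus E'$ and $E'\setminus E$ are connected. Then $E$ or $E'$ is small.
\end{claim}

\begin{proof}
We have $E\setminus E'\subseteq U(E')$ and $E'\setminus E\subseteq U(E)$. Let $V\neq U(E)$ be a component of $S^2\setminus E$. It misses $E'$. Its boundary lies in $E$ and has more than one point, so it meets $U(E')$. Thus $V\subseteq U(E')$.

Hence the open sets $U(E)$ and $U(E')$ cover the connected set $S^2\setminus(E\cap E')$, and so they intersect. Since $S^2\setminus U(E)$ has finite area, we get $\area(U(E'))>\area(S^2\setminus U(E))$.
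\end{proof}

We use the following criterion, which is due to Masur--Schleimer \cite{MS}.

\begin{thm}[{\cite[Proposition 3.1]{Bow}}]\label{thm:guess}
Let $\mathcal R$ be a connected graph and $h\geq0$. Assume that every pair of vertices $a,b$ lies in a connected subgraph $L(a,b)$, such that:
\begin{enumerate}
\item $L(a,b)$ has diameter at most $h$ whenever $d(a,b)\leq1$;
\item $L(a,b)$ lies in the $h$-neighborhood of $L(a,c)\cup L(c,b)$ for all $a,b,c$.
\end{enumerate}
Then $\mathcal R$ is hyperbolic.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop:hyp}]
Let $\mathcal R$ be the graph on rays in which distinct close rays are joined. Every balanced circle has a neighbor in $\mathcal Y$, so it suffices to show that $\mathcal R$ is connected and hyperbolic.

Let $a,b$ be rays. A point $x\in a\cap b$ is a \emph{corner} if $u_x=a[0,x]\cup b[x,\infty]$ is a ray. Equivalently, $x$ is the last point of $b$ which lies on $a[0,x]$. The corners form a closed set, and they appear in the same order on $a$ and on $b$. Let $\Uni(a,b)$ be the set of all the rays $u_x$. It contains $u_0=b$ and $u_\infty=a$. Let $L(a,b)$ be the subgraph spanned by $\Uni(a,b)\cup\Uni(b,a)$.

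\emph{Connectedness.} If $x<y$ are consecutive corners, then the interior of $a[x,y]$ misses $u_x$. So $u_x$ and $u_y$ are close by Claim \ref{claim:bigon}.

Next, for every corner $x$ there is a balanced circle adjacent to $u_x$ which avoids $x$. For $x\in\{0,\infty\}$, apply Claim \ref{claim:sweep} with $E=\{0\}$. Otherwise, apply Claims \ref{claim:dich} and \ref{claim:sweep} to the two parts into which $x$ divides $u_x$. For a corner $y$ near $x$, the rays $u_x$ and $u_y$ differ only near $x$, so this circle is adjacent to $u_y$ as well.

Thus the component of $u_x$ in $L(a,b)$ is a locally constant function on the compact set of corners, and it does not change across gaps. So it is constant. Hence $L(a,b)$ and $\mathcal R$ are connected.

\emph{Condition (1).} Suppose that $a$ and $b$ each meet a balanced circle exactly once. Then both run inside it up to the crossing, and outside it afterwards. So every $u_x$ meets it exactly once, and $L(a,b)$ has diameter at most $1$.

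\emph{Condition (2).} Let $u=u_x\in\Uni(a,b)$ with $x\neq0,\infty$, and let $c$ be a third ray. Define four points, where ``first'' and ``last'' refer to the order on $c$:
\begin{itemize}
\item $z$ is the first point of $c$ on $u[x,\infty]$, and $y$ is the last point of $c[0,z]$ on $u[0,x]$;
\item $z'$ is the last point of $c$ on $u[0,x]$, and $y'$ is the first point of $c[z',\infty]$ on $u[x,\infty]$.
\end{itemize}
Put
\[
E=u[0,y]\cup c[0,y],\qquad E'=u[y',\infty]\cup c[y',\infty].
\]
Along $c$ we have $y\leq z\leq y'$ and $y\leq z'\leq y'$. Moreover, $c$ misses $u[x,\infty]$ before $z$, and misses $u[0,x]$ after $z'$. It follows that either $E\cap E'=\emptyset$, or $y=y'=x$ and $E\cap E'=\{x\}$. In both cases Claim \ref{claim:dich} applies.

Suppose that $E$ is small. Consider the rays
\[
u'=u[0,y]\cup c[y,z]\cup u[z,\infty],\qquad u''=c[0,z]\cup b[z,\infty]\in\Uni(c,b).
\]
Either $u'=u$, or the two are close by Claim \ref{claim:bigon}. The rays $u'$ and $u''$ lie in $E$ up to $y$, and from there on they follow a common arc which meets $E$ only in $y$. So they are close by Claim \ref{claim:sweep}, and $d(u,u'')\leq2$ in $\mathcal R$.

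If $E'$ is small, the symmetric argument shows that $u$ is within distance $2$ of the ray $a[0,z']\cup c[z',\infty]\in\Uni(a,c)$. Thus Theorem \ref{thm:guess} applies with $h=2$.
\end{proof}

\subsection{Two inequivalent loxodromic elements}

Choose disjoint smooth closed discs $B_0,B_1,B_2,B_\infty$ in $S^2$ as follows. The disc $B_0$ is round, centered at $0$, of area $1/10$. The complement of $B_\infty$ is the concentric open disc of area $13/10$. The discs $B_1$ and $B_2$ have areas $1/10$ and $1$. The complement $W$ of the four discs then has area $1/10$. Collapsing each disc to a point, we view $W$ as a four times punctured sphere.

An open arc in $W$ whose ends tend to punctures is \emph{essential} if it joins two different punctures, or if it is a loop at one puncture which separates two others. The essential boundary curve of its regular neighborhood has a \emph{slope} in $\mathbb Q\cup\{\infty\}$ (see \cite[Section 2.2]{FM}). Represent slopes by primitive vectors in $\ZZ^2$, and put $\Delta(s,s')=|\det(s,s')|$. Curves of slopes $s,s'$ have geometric intersection number $2\Delta(s,s')$. Hence there is an absolute constant $C_0$ such that the slopes of two essential arcs with at most $k$ common points satisfy
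\begin{equation}\label{eq:slopes}
d_F(s,s')\leq\Delta(s,s')\leq C_0(k+1).
\end{equation}
Here $d_F$ is the distance in the Farey graph, whose edges are the pairs with $\Delta=1$.

\begin{claim}
Every vertex $x$ of $\mathcal Y$ has an essential arc as a component of $x\cap W$.
\end{claim}

\begin{proof}
This is clear if $x$ meets two of the discs, and in particular for rays. Let $x$ be a balanced circle which meets at most one disc. The disc $B_2$ does not lie in the open inside of $x$, since otherwise that open set would have area larger than $1$. If $x$ missed both $B_2$ and $B_\infty$, it would therefore enclose area at most $3/10$.

So either $x$ meets $B_2$ and separates $B_0$ from $B_\infty$, or it meets $B_\infty$ and separates $B_0$ from $B_2$. The components of $x\cap W$ are loops at one puncture, and all but finitely many of them stay near it. By additivity of winding numbers, one of them separates the same two discs.
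\end{proof}

Let $s(x)$ be the slope of one such arc. By \eqref{eq:slopes}, the map $s\colon\mathcal Y\to(\mathbb Q\cup\{\infty\},d_F)$ is $2C_0$-Lipschitz. If $f\in\Gamma$ is supported in $W$ and acts on slopes by a matrix $A$, then $d_F(s(fx),As(x))\leq C_0$.

Let $\alpha,\beta\subset W$ be smooth simple closed curves which meet twice, surrounding $B_1\cup B_2$ and $B_0\cup B_1$ respectively. Let $T_\alpha,T_\beta$ be smooth area preserving Dehn twists, supported in annuli around them in $W$. Choose their directions, and the coordinates on slopes, so that they act by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. For $m\geq1$, the map $f_m=T_\alpha^mT_\beta^m$ then acts by
\[
A_m=\begin{pmatrix}1+4m^2&2m\\2m&1\end{pmatrix}.
\]

Let $\gamma_0$ be the round balanced circle centered at $0$. Some ray misses the support of $T_\alpha$. Some balanced circle misses the support of $T_\beta$, because this support lies in a disc around $0$ of area at most $3/10$. So both twists fix vertices of $\mathcal Y$, and
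\begin{equation}\label{eq:upper}
d(\gamma_0,f_m\gamma_0)\leq L\quad\text{for a constant $L$ which is independent of $m$.}
\end{equation}

\begin{claim}\label{claim:farey}
Let $p_0=(0,1)$, let $j\in\ZZ$ and let $r\geq0$ be an integer. Then $d_F(p_0,A_m^jp_0)\geq|j|$. Moreover, if $d_F(s,p_0)\leq r$, $d_F(s',A_m^jp_0)\leq r$ and $|j|>2r$, then $\Delta(s,s')\geq(2m)^{2|j|-4r-2}$.
\end{claim}

\begin{proof}
We may assume that $j\geq0$. Put $p_1=(1,0)$, and define $p_i$ for all $i\in\ZZ$ by $p_{i+1}=2mp_i+p_{i-1}$. Each pair $p_i,p_{i+1}$ is a basis of $\ZZ^2$, and $A_mp_i=p_{i+2}$. Let $I_i$ be the closed interval of slopes of nonnegative combinations of $p_i$ and $p_{i+1}$. Then $I_{i+1}\subset I_i$, and $I_{i+2}$ lies in the interior of $I_i$. Farey edges do not cross, so the $r$-neighborhood of $I_i$ is contained in $I_{i-2r}$. Since $p_0\notin I_1$ and $p_{2j}\in I_{2j}$, the first assertion follows.

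For the same reason, $s\notin I_k$ and $s'\in I_l$, where $k=2r+1$ and $l=2j-2r>k$. In the basis $p_k,p_{k+1}$, the coordinates of $s$ are nonzero integers of opposite signs. The coordinates of $s'$ can be taken nonnegative, and by the recursion their sum is at least $(2m)^{l-k-1}$. The determinant is at least this sum in absolute value.
\end{proof}

It follows that there are constants $c,C>0$, independent of $m$, such that
\begin{equation}\label{eq:lower}
d(\gamma_0,f_m^j\gamma_0)\geq c|j|-C.
\end{equation}
So every $f_m$ is loxodromic.

\begin{prop}\label{prop:ineq}
There is $m$ with the following property. For every $R$ and all large enough $k$, no $g\in\Gamma$ sends both $\gamma_0$ and $f_1^k\gamma_0$ into the $R$-neighborhood of the orbit $\langle f_m\rangle\gamma_0$.
\end{prop}

\begin{proof}
Let $\lambda$ be a Lipschitz constant for $f_1$, and choose $m$ with $(2m)^{2c/L}>\lambda$. The smooth curve $f_1^k\gamma_0$ misses $B_0$ and has length $O(\lambda^k)$. By averaging over directions, some straight ray $a$ meets it in $O(\lambda^k)$ points. Note that $a$ is adjacent to $\gamma_0$.

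Suppose that $g$ exists. Multiplying it by a power of $f_m$, we may assume that
\[
d(g\gamma_0,\gamma_0)\leq R,\qquad d(gf_1^k\gamma_0,f_m^j\gamma_0)\leq R
\]
for some $j$. By \eqref{eq:upper} and \eqref{eq:lower}, $L|j|\geq ck-C-2R$. The slopes $s=s(ga)$ and $s'=s(gf_1^k\gamma_0)$ are within distance $r$ of $p_0$ and $A_m^jp_0$ respectively, where $r$ depends only on $R$. For large $k$, Claim \ref{claim:farey} and \eqref{eq:slopes} give
\[
(2m)^{2|j|-4r-2}\leq\Delta(s,s')=O(\lambda^k).
\]
This contradicts the choice of $m$ as $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}

Following \cite{BF}, write $g_1\sim g_2$ for two loxodromic elements if arbitrarily long segments of a quasi-axis of $g_1$ can be moved by the group into a fixed neighborhood of a quasi-axis of $g_2$, preserving orientation. The two elements are \emph{independent} if their quasi-axes have no common endpoint.

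\begin{thm}[Bestvina--Fujiwara {\cite[Theorem 1 and its proof]{BF}}]\label{thm:BF}
Let $\Gamma$ act on a connected hyperbolic graph with a base vertex $x_0$. Let $g_1,g_2\in\Gamma$ be independent loxodromic elements with $g_1\not\sim g_2$. Then there are $\Gamma$-invariant functions $H_1,H_2,\dots$ on pairs of vertices, such that each $h_i(g)=H_i(x_0,gx_0)$ is a quasimorphism on $\Gamma$, and the restrictions of the $h_i$ to $\langle g_1,g_2\rangle$ are linearly independent modulo bounded functions.
\end{thm}

By Propositions \ref{prop:hyp} and \ref{prop:ineq}, this applies to $\mathcal Y$ with $x_0=\gamma_0$, $g_1=f_1$ and $g_2=f_m$. Let $F=\langle f_1,f_m\rangle$. Since $\mathrm{Hom}(F,\RR)$ is finite dimensional, the classes $[\delta h_i|_F]$ span an infinite dimensional subspace of $H_b^2(F)$. We finish by constructing a homomorphism $\Phi\colon F\to G_2$ such that each of these classes lies in $\Phi^*H^2_b(G)$.

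Let $D_j$ be the dilation by $4^j$, and let $B$ be the annulus $S^2\setminus(B_0\cup B_\infty)$. It contains $\gamma_0$ and the supports of all elements of $F$. The annuli $D_jB$, $j\geq1$, are disjoint and locally finite in $\RR^2$. Let $\Phi(f)$ equal $D_jfD_j^{-1}$ on $D_jB$, and the identity elsewhere.

For $g\in G$, put $x_j(g)=D_j^{-1}gD_j\gamma_0$. Choose a compactly supported $k_g\in G_2$ with $k_g(g(0))=0$, and put $\hat g_j=D_j^{-1}k_ggD_j\in\Gamma$. For every $g'\in G$, the curve $gg'D_j\gamma_0$ eventually leaves the support of $k_g$. Hence
\begin{equation}\label{eq:equiv}
x_j(gg')=\hat g_j\,x_j(g')\quad\text{for all large }j.
\end{equation}
In particular, $x_j(g)\in\Gamma\gamma_0$ for all large $j$.

Fix $H=H_i$ and $h=h_i$, and let $\delta H(x,y,z)=H(y,z)-H(x,z)+H(x,y)$. On triples from $\Gamma\gamma_0$, this function is bounded by the defect of $h$. Define
\[
\kappa(g,g',g'')=\lim_j\delta H\big(x_j(g),x_j(g'),x_j(g'')\big),
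\]
where the limit is along a nonprincipal ultrafilter. This is a bounded cocycle on $G$. It is $G$-invariant by \eqref{eq:equiv} and the $\Gamma$-invariance of $H$. Finally, $x_j(\Phi(f))=f\gamma_0$ for all $f\in F$ and $j\geq1$. So $\Phi^*[\kappa]=[\delta h|_F]$, and $H^2_b(G)$ is infinite dimensional. \qed

\section{\textbf{Open problems}}

\subsection{Lower regularity}
For $n\geq3$, we used smoothness both to cut off isotopies in Claim \ref{claim:glue} and to construct pumps. The cutoff argument loses derivatives in class $C^r$.

\begin{problem}\label{prob:reg}
Does Theorem \ref{thm:high} hold for volume preserving $C^r$ diffeomorphisms, for every $0\leq r<\infty$?
\end{problem}

\subsection{The Euler class in the plane}
Calegari \cite{Cal} showed that the Euler class of $\Diff_+(\RR^2)$ is unbounded. Theorem \ref{thm:plane} shows that in the area preserving case, this question cannot be settled by a general vanishing result.

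\begin{problem}
Is the Euler class of $G_2$ bounded?
\end{problem}

\appendix
\section{\textbf{The comparison argument}}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Consider the double complex
\[
K^{p,q}=\ell^\infty(\Gamma^{q+1}\times X_p)^\Gamma,\qquad p,q\geq0,
\]
and the analogous double complex $K'$ for $(\Gamma',X')$. The pair $(\rho,f)$ induces a map $K'\to K$.

For fixed $q$, the complex $K^{\bullet,q}$ is isomorphic to $\ell^\infty(\Gamma^q\times X_\bullet)$. Since $X$ is boundedly acyclic, the open mapping theorem shows that it is a resolution of $\ell^\infty(\Gamma^q)=C^q_b(\Gamma)$. So the total cohomology of $K$ is $H^*_b(\Gamma)$. The same holds for $K'$, and the induced map is $\rho^*$.

For fixed $p$, the complex $K^{p,\bullet}$ is the $\ell^\infty$-product of the complexes $\ell^\infty(\Gamma^{\bullet+1})^{\Gamma_\sigma}$, over representatives $\sigma$ of $X_p/\Gamma$. By Fact \ref{fact:prism}, restriction gives a homotopy equivalence from it to the $\ell^\infty$-product of the $C_b^\bullet(\Gamma_\sigma)$. By assumption (1), the simplices $f(\sigma)$ serve as representatives for $X'_p/\Gamma'$. By assumption (2), the map $K'^{\,p,\bullet}\to K^{p,\bullet}$ is then an isomorphism on cohomology for every $p$. Hence so is the map of total complexes.
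\end{proof}

\begin{thebibliography}{CFLM}
\bibitem[BF]{BF} M. Bestvina and K. Fujiwara, \emph{Bounded cohomology of subgroups of mapping class groups}, Geom. Topol. 6 (2002), 69--89.
\bibitem[BHW]{BHW} J. Bowden, S. Hensel and R. Webb, \emph{Quasi-morphisms on surface diffeomorphism groups}, J. Amer. Math. Soc. 35 (2022), 211--231.
\bibitem[Bow]{Bow} B. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. 269 (2014), 269--280.
\bibitem[Bra]{Bra} M. Brandenbursky, \emph{Bounded cohomology of transformation groups in all degrees}, arXiv:2610.11327.
\bibitem[BM]{BM} M. Brandenbursky and M. Marcinkowski, \emph{Bounded cohomology of transformation groups}, arXiv:1902.11067.
\bibitem[Cal]{Cal} D. Calegari, \emph{Circular groups, planar groups, and the Euler class}, Geom. Topol. Monogr. 7 (2004), 431--491.
\bibitem[CFLM]{CFLM} C. Campagnolo, F. Fournier-Facio, Y. Lodha and M. Moraschini, \emph{An algebraic criterion for the vanishing of bounded cohomology}, arXiv:2311.16259.
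\bibitem[EP]{EP} M. Entov and L. Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), 1635--1676.
\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem[FMN]{FMN} F. Fournier-Facio, N. Monod and S. Nariman, \emph{The bounded cohomology of transformation groups of Euclidean spaces and discs}, with an appendix by A. Kupers, arXiv:2405.20395.
\bibitem[GG]{GG} J.-M. Gambaudo and \'E. Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems 24 (2004), 1591--1617.
\bibitem[Gro]{Gro} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES 56 (1982), 5--99.
\bibitem[HPW]{HPW} S. Hensel, P. Przytycki and R. Webb, \emph{1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs}, J. Eur. Math. Soc. 17 (2015), 755--762.
\bibitem[JW]{JW} Y. Jia and R. Webb, preprint on area preserving homeomorphisms of the $2$-sphere (cited from memory).
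\bibitem[MS]{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. 26 (2013), 1--62.
\bibitem[MM]{MM} S. Matsumoto and S. Morita, \emph{Bounded cohomology of certain groups of homeomorphisms}, Proc. Amer. Math. Soc. 94 (1985), 539--544.
\bibitem[McD]{McD} D. McDuff, \emph{On the group of volume-preserving diffeomorphisms of $\RR^n$}, Trans. Amer. Math. Soc. 261 (1980), 103--113.
\bibitem[Mil]{Mil} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958), 215--223.
\bibitem[Mon]{Mon} N. Monod, \emph{Lamplighters and the bounded cohomology of Thompson's group}, Geom. Funct. Anal. 32 (2022), 662--675.
\bibitem[MN]{MN} N. Monod and S. Nariman, \emph{Bounded and unbounded cohomology of homeomorphism and diffeomorphism groups}, Invent. Math. 232 (2023), 1439--1475.
\bibitem[Sul]{Sul} D. Sullivan, \emph{A generalization of Milnor's inequality concerning affine foliations and affine manifolds}, Comment. Math. Helv. 51 (1976), 183--189.
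\bibitem[Zho]{Zho} Z. Zhou, \emph{Bounded cohomology of diffeomorphism groups of higher dimensional spheres}, arXiv:2411.14059.
\end{thebibliography}

\end{document}
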